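\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\from}{\colon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TIME}{\mathbf{TIME}}
\newcommand{\SPACE}{\mathbf{SPACE}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\ELEMENTARY}{\mathbf{ELEMENTARY}}
\newcommand{\strings}{2^{<\omega}}
\newcommand{\concat}{{}^{\smallfrown}}
\newcommand{\restrict}{\restriction}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nil}{\langle\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Maj}{Maj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The exact range of universality for\\ resource bounded Turing equivalence}
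\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marks showed that polynomial time Turing equivalence lies in an interval consisting entirely of universal countable Borel equivalence relations. We determine exactly how far the resource bounds at the top of such an interval can be raised, and we characterize the time and space bounded Turing equivalences that are universal. For example, every countable Borel equivalence relation between linear time isomorphism and quasipolynomial space Turing equivalence is universal, while there is a nonuniversal one between polynomial space and elementary Turing equivalence.
\end{abstract}

\section{Introduction}

\subsection{Intervals of universal equivalence relations}

This paper is about how the Borel complexity of a resource bounded equivalence relation depends on the resources allowed. For Borel equivalence relations $E$ and $F$, we write $E\leq_B F$ when some Borel map $f$ satisfies $x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$. A Borel equivalence relation with countable classes is called \emph{countable}, and it is \emph{universal} if every countable Borel equivalence relation is $\leq_B$ it.

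By a \emph{growth function} we mean a nondecreasing $g\from\N\to\N$ with $g(n)>2n$ for all $n$. A \emph{bound} is a time constructible growth function, and a \emph{class of bounds} is a nonempty set of bounds closed under composition. Superscripts on functions denote iteration, and $\gen g=\{g^k:k\geq1\}$. A class $\HH$ of bounds gives equivalence relations $\equiv_m^{\TIME(\HH)}$ and $\equiv_T^{\SPACE(\HH)}$ on languages, by allowing many-one or Turing reductions whose time or space is bounded by some member of $\HH$. We also consider $\equiv_T^{\TIME(\HH)}$ when $\HH$ contains a bound $\geq n^2$, which guarantees transitivity. Finer than all of these is \emph{isomorphism}: $a\cong^{\TIME(\HH)}b$ if $b=\pi(a)$ for a permutation $\pi$ of the binary strings such that $\pi$ and $\pi^{-1}$ are computable in time bounded by a member of $\HH$. For polynomial bounds this is the relation of Berman and Hartmanis \cite{BH}.

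Marks \cite{Marks} proved that if $g(n)\geq n^2$ is strictly increasing and time constructible, then every countable Borel equivalence relation between $\equiv_m^{\TIME(\gen g)}$ and $\equiv_T^{\SPACE(\gen g)}$ is universal. There the two ends of the interval use the same bounds, and those bounds are the iterates of a single function. We allow an arbitrary class of bounds at the top, and find a condition that is both necessary and sufficient. For growth functions $g$ and $h$, write
\[
g\ll h\iff\text{for infinitely many $n$, we have } g^{2^n}(m)\leq h(m)\text{ for all }m\geq n.
\]

\begin{thm}\label{interval}
Let $g$ be a bound and let $\HH$ be a class of bounds. The following are equivalent.
\begin{enumerate}
\item There is no $h\in\HH$ with $g\ll h$.
\item Every countable Borel equivalence relation $E$ with
\[{\cong^{\TIME(\gen g)}}\subset E\subset{\equiv_T^{\SPACE(\HH)}}\]
is universal.
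\item Every countable Borel equivalence relation $E$ with
\[{\equiv_T^{\SPACE(\gen g)}}\subset E\subset{\equiv_T^{\SPACE(\HH)}}\]
is universal.
\end{enumerate}
\end{thm}

Condition (1) holds trivially when $\HH=\gen g$, and this case contains Marks's theorem. Taking $g(n)=2n+1$ and $g(n)=(n+1)^2$ gives the following.

\begin{cor}\label{examples}
Let $\HH$ be a class of bounds.
\begin{enumerate}
\item If each member of $\HH$ is eventually less than $2^{2^n}$, then every countable Borel equivalence relation between linear time isomorphism and $\equiv_T^{\SPACE(\HH)}$ is universal.
\item If each member of $\HH$ is eventually less than $2^{2^{2^n}}$, then every countable Borel equivalence relation between polynomial time isomorphism and $\equiv_T^{\SPACE(\HH)}$ is universal.
\item There is a nonuniversal countable Borel equivalence relation between $\equiv_T^{\PSPACE}$ and $\equiv_T^{\ELEMENTARY}$, although both of these are universal.
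\end{enumerate}
\end{cor}

\subsection{A classification, and earlier work}

The same condition decides the universality of the individual Turing equivalences. Call an element $g$ of a set $\QQ$ of growth functions \emph{maximal} if there is no $h\in\QQ$ with $g\ll h$.

\begin{thm}\label{classification}
Let $\HH$ be a class of bounds. Then $\equiv_T^{\SPACE(\HH)}$ is universal if and only if $\HH$ has a maximal element. If $\HH$ contains a bound $\geq n^2$, the same is true of $\equiv_T^{\TIME(\HH)}$.
\end{thm}

When there is no maximal element we prove more: a single countable Borel equivalence relation on a probability space fails to reduce to any of these relations, even after a nullset is discarded. In the terminology of \cite{MarksUU}, they are not measure universal.

The closest earlier negative results concern reducibilities with no resource bound. Marks \cite{MarksUU} showed that many-one, truth-table and Turing equivalence are not \emph{uniformly} universal. Steifer \cite{Steifer} recently proved that Turing equivalence is not universal, answering a question of Kechris. He shows that the range of a countable-to-one Borel Turing invariant map is cofinal in the Turing degrees, and then applies Martin's cone theorem. Neither step is available for a general class of bounds. We instead construct two inequivalent points with equivalent images, by composing infinitely many first return maps.

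We borrow several ideas. In the universality proof, the recursive coding of an orbit into one language comes from \cite{Marks}, where it is adapted from \cite{MSS}, and Borel colorings were used for diagonalization in \cite{MarksUU}. In the nonuniversality proof we use four devices of Steifer \cite{Steifer}: tagging a map to make it injective, choosing a program from a finite part of the oracle, correcting errors by majority vote, and coding a real by flipping coordinates. Liu \cite[Lemma 2.7]{Liu} has a version of the majority argument for free groups which is close to our Lemma~\ref{core}. Controlling one group by a commuting group with spectral gap is an idea of Popa \cite{Popa}.

\section{Preliminaries}

Let $\Omega=\mathcal P(\strings)$ be the space of languages, which we identify with their characteristic functions. We write $\nil$ for the empty string, and $a\restrict n$ for the restriction of $a\in\Omega$ to strings of length at most $n$. Every growth function satisfies
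\begin{equation}\label{growth}
g^k(n)+1\geq 2^k(n+1).
\end{equation}
Thus any function that is $O(h)$ for some $h$ in a class of bounds is everywhere below another member of the class. A class of bounds is countable, and any two of its members are below their composition.

A \emph{reduction} is an oracle machine that halts with output $0$ or $1$ on every oracle and input. We regard it as a map $\Omega\to\Omega$. It has \emph{reach} $g$ if, on inputs of length $n$, it only queries strings of length at most $g(n)$. The query tape counts toward the space used, so a reduction running in space $g$ has reach $g$. Since bounds are time constructible, we may clock our machines and assume that they halt and obey their resource bounds on every oracle. Maps witnessing $\leq_B$ will always be called \emph{Borel reductions}.

Besides standard descriptive set theory and probability, we use the following results.
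\begin{itemize}
\item If a countable group $\Gamma$ contains a free group of rank two, then the orbit relation of its shift action on $2^\Gamma$ is universal \cite{DJK}.
\item A Borel graph with all degrees at most $d$ has a Borel proper coloring with $d+1$ colors \cite{KST}.
\item In the regular representation of the free group of rank $d$, the average of the generators and their inverses has norm $\sqrt{2d-1}/d$ \cite{Kesten}.
\item If $T$ is an invertible measure preserving transformation of a probability space and $A$ has positive measure, then the first return map to $A$ preserves the measure on $A$, and the integral over $A$ of the return time is at most $1$ \cite{Kac}.
\end{itemize}

\section{A universality proof}

Let $\Gamma$ be the free product of three groups of order two, with generators $\alpha_1,\alpha_2,\alpha_3$. Let $E_\infty$ be the orbit relation of its shift action on $2^\Gamma$, which is universal. The following theorem gives the implication $(1)\Rightarrow(2)$ of Theorem~\ref{interval}.

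\begin{thm}\label{positive}
Suppose $g$ is a bound, $\HH$ is a class of bounds, and no $h\in\HH$ satisfies $g\ll h$. Then there is a Borel map $\hat f\from2^\Gamma\to\Omega$ such that:
\begin{enumerate}
\item if $x\mathrel{E_\infty}y$, then $\hat f(x)\cong^{\TIME(\gen g)}\hat f(y)$;
\item if $\hat f(y)=\Phi(\hat f(x))$ for a reduction $\Phi$ with reach in $\HH$, then $x\mathrel{E_\infty}y$.
\end{enumerate}
\end{thm}

We will store a short signature of $x$ at each of a sparse sequence of lengths $m_i$. In \cite{Marks}, a reduction working at a given length can see the information stored at that length only within a ball of fixed radius in the orbit of $x$. Here the radius $k_i$ may tend to infinity. We encode the signatures by a random code, so that a reduction can only produce the code of a signature that it sees. We also put graph colorings into the signatures, so that a point which always shares its signature with something in the ball must belong to the orbit.

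Replacing $g$ by $g^{10}$, we assume in this section that $g(n)\geq2^{10}n$. We first choose the lengths.

\begin{lemma}\label{scales}
There are natural numbers $m_0<m_1<\cdots$ and $k_0,k_1,\ldots$ such that for each $h\in\HH$ and all sufficiently large $i$,
\[
h(m_i)<m_{i+1},\qquad h(m_i)\leq g^{k_i}(m_i),\qquad k_i\leq m_i/10,\qquad k_{i+1}\leq2^{m_i/2}.
\]
\end{lemma}

\begin{proof}
We claim that for each $h\in\HH$ and all large $n$ there are $m>h(n)$ and $k\leq\min(2^{n/2},m/10)$ with $h(m)\leq g^k(m)$.

Put $n'=\lfloor n/2\rfloor$. Since $g\ll h^5$ fails, for large $n$ there is $u_0\geq n'$ with $h^5(u_0)<g^{2^{n'}}(u_0)$. Let $u_s=h^s(u_0)$. Then $u_1\geq n$, so $u_4>u_3>h(n)$. Let $l_s$ be least with $u_{s+1}\leq g^{l_s}(u_s)$. For $s\leq4$ we have $1\leq l_s\leq2^{n'}$. If $l_3\leq u_3/10$, take $(m,k)=(u_3,l_3)$. Otherwise, for large $n$,
\[
u_4>g^{l_3-1}(u_3)\geq2^{10(l_3-1)}\geq2^{n-10}\geq10\cdot2^{n/2},
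\]
and we take $(m,k)=(u_4,l_4)$. This proves the claim.

Choose $h_0\leq h_1\leq\cdots$ in $\HH$ so that every member of $\HH$ is below some $h_i$. By taking $m_0$ large and repeating terms, we may assume that the claim holds for $h_i$ whenever $n\geq m_0+i$. Set $k_0=0$, and obtain $(m_{i+1},k_{i+1})$ from the claim with $h=h_i$ and $n=m_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $\Gamma_r$ be the ball of radius $r$ in $\Gamma$, so $|\Gamma_r|<2^{r+2}$. Let $\kappa_i$ be a Borel coloring of $2^\Gamma$ by strings of length $k_i+k_{i+1}+2$ such that $\kappa_i(x)\neq\kappa_i(\gamma x)$ whenever $\gamma\in\Gamma_{k_i+k_{i+1}}$ and $\gamma x\neq x$. Enumerate $\Gamma$ as $\delta_0,\delta_1,\ldots$. The \emph{signature} $s_i(x)$ is the concatenation of the colors $\kappa_j(x)$ and the bits $x(\delta_j)$ for $j\leq i$. By Lemma~\ref{scales}, its length $b_i$ is $O(m_i2^{m_i/2})$.

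The signatures have the following property:
\begin{equation}\label{signature}
\text{if $s_i(y)\in\{s_i(\gamma x):\gamma\in\Gamma_{k_i}\}$ for all large $i$, then $x\mathrel{E_\infty}y$.}
\end{equation}
Indeed, choose witnesses $\gamma_i\in\Gamma_{k_i}$. Then $\kappa_i(\gamma_ix)=\kappa_i(y)=\kappa_i(\gamma_{i+1}x)$, so $\gamma_ix=\gamma_{i+1}x$. The eventual value of $\gamma_ix$ has the same signatures as $y$, and hence equals $y$.

Next we make $\Gamma$ act on strings. Let $\tau_1,\tau_2,\tau_3$ be $01,10,11$, and put
\[
c_j(w)=\tau_j\concat0^{g(|w|)}\concat1\concat w.
\]
Let $\pi_{\alpha_j}$ exchange $w$ and $c_j(w)$ for each $w$ that does not begin with $\tau_j$, and fix all other strings. This is an involution computable in time $O(g)$. We obtain an action $\gamma\mapsto\pi_\gamma$ in which each $\pi_\gamma$ is computable in time bounded by an iterate of $g$. Call $w$ \emph{basic} if it begins with $00$. If $w$ is basic and $\gamma=\alpha_{j_1}\cdots\alpha_{j_r}$ is reduced, then $\pi_\gamma(w)=c_{j_1}\circ\cdots\circ c_{j_r}(w)$. This string determines $\gamma$ and $w$, and has length at least $g^{r}(|w|)$.

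Let $W_i$ be the set of basic strings of length $m_i$. Given maps $\rho_i\from\{0,1\}^{b_i}\to\mathcal P(W_i)$, define
\[
\hat f(x)=\bigcup_{i\in\N}\ \bigcup_{\gamma\in\Gamma}\pi_\gamma\bigl(\rho_i(s_i(\gamma^{-1}x))\bigr).
\]
Then $\hat f$ is Borel and $\hat f(\gamma x)=\pi_\gamma(\hat f(x))$, which gives (1). It remains to choose the $\rho_i$.

Let $U_i$ be the set of strings $\pi_\gamma(w)$ of length at most $g^{k_i}(m_i)$, where $w$ is basic and $|w|\leq m_{i-1}$. For such a string we have $|\gamma|\leq k_i+\log_2m_i$, since otherwise $g^{|\gamma|}(2)\geq g^{k_i+1}(m_i)$. For large $i$, Lemma~\ref{scales} gives $m_{i-1}\leq m_i/10$, and so
\[
|U_i|\leq4m_i2^{k_i}2^{m_{i-1}}\leq4m_i2^{m_i/5}.
\]
An \emph{$i$-configuration} is a triple $(U,q,v)$, where $U\subset U_i$, $q\from\Gamma_{k_i}\to\{0,1\}^{b_i}$, and $v\in\{0,1\}^{b_i}$ is not in the range of $q$. The binary logarithm of the number of $i$-configurations is at most
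\[
|U_i|+(2^{k_i+2}+1)b_i=O(m_i2^{3m_i/5}).
\]
List all reductions as $\Phi_0,\Phi_1,\ldots$. We require, for every $i$-configuration and every $e\leq i$, that
\begin{equation}\label{diagonal}
\Phi_e\Bigl(U\cup\bigcup_{\gamma\in\Gamma_{k_i}}\pi_\gamma\bigl(\rho_i(q(\gamma))\bigr)\Bigr)\cap W_i\neq\rho_i(v).
\end{equation}
Choose the values of $\rho_i$ independently and uniformly at random. The two sides of \eqref{diagonal} are independent, so they are equal with probability $2^{-2^{m_i-2}}$. By the union bound, for every large $i$ some $\rho_i$ meets all the requirements. Fix such maps, and choose the finitely many remaining ones arbitrarily.

Now suppose $\hat f(y)=\Phi_e(\hat f(x))$, where $\Phi_e$ has reach $h\in\HH$. For large $i$, put $U=\hat f(x)\cap U_i$ and $q(\gamma)=s_i(\gamma^{-1}x)$. Since $h(m_i)<m_{i+1}$ and $h(m_i)\leq g^{k_i}(m_i)$, the oracle in \eqref{diagonal} agrees with $\hat f(x)$ up to length $h(m_i)$. The left side of \eqref{diagonal} is therefore $\hat f(y)\cap W_i=\rho_i(s_i(y))$. So $s_i(y)$ must be in the range of $q$, and \eqref{signature} gives $x\mathrel{E_\infty}y$.
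\end{proof}

\section{A nonuniversality proof}

To obtain both of our main theorems, we bound the reach of a reduction separately from its space. Given a class of bounds $\HH$, call a growth function $q$ \emph{$\HH$-constructible} if $1^n\mapsto1^{q(n)}$ is computable in space bounded by a member of $\HH$, counting the output.

\begin{thm}\label{negative}
There is a countable Borel equivalence relation $E_*$ on a standard probability space $(X,\mu)$ with the following property. Let $\HH$ be a class of bounds. Let $\QQ$ be a nonempty set of $\HH$-constructible growth functions which is closed under composition and has no maximal element. Suppose that either
\begin{enumerate}
\item[(a)] $\RR$ is the set of reductions that have reach in $\QQ$ and run in space bounded by a member of $\HH$; or
\item[(b)] $\QQ=\HH$ contains a bound $\geq n^2$, and $\RR$ is the set of reductions that run in time bounded by a member of $\HH$.
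\end{enumerate}
Let $\equiv_\RR$ be mutual reducibility by members of $\RR$. Then there is no Borel set $X_0$ of positive measure with $(E_*\restrict X_0)\leq_B{\equiv_\RR}$.
\end{thm}

In both cases $\RR$ contains the identity and is closed under composition, so $\equiv_\RR$ is a countable Borel equivalence relation.

Here is the idea, which also explains the exponent $2^n$ in the definition of $\ll$. Suppose $f$ is a Borel reduction. There are only $2^{O(2^n)}$ possibilities for $f(x)\restrict n$. In a group of exponential growth, we can therefore move $x$ by a word of length $O(2^n)$ without changing $f(x)\restrict n$. If each generator is implemented by a reduction of reach $g$, and $g\ll h$, then a reduction of reach about $h$ can follow infinitely many such moves. If the moves preserve the measure, the limiting language is again of the form $f(y)$, and $y$ turns out to be outside the orbit of $x$.

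The main difficulty is that a generator can only be implemented by a single reduction on a set of large measure. We deal with this first.

\subsection{The action}

Let $\Lambda_1$ and $\Lambda_2$ be free groups of rank $20000$, and let $S_1$ and $S_2$ consist of their generators and the inverses of these. Let $\Delta=\langle T,D\mid DTD^{-1}=T^2\rangle$. The element $T$ has infinite order, and for $t\geq1$ and $|j|\leq2^t$ the binary expansion of $j$ gives a word of length $O(t)$ representing $T^j$. Put $I=\Lambda_1\times\Lambda_2\times\Delta$. Let $X=2^I$ with the fair coin measure $\mu$, and let $I$ act by $(\gamma x)(\delta)=x(\delta\gamma)$.

List the $\Pi^0_1$ subsets of $\N$ as $Y_0,Y_1,\ldots$, and let $z=\{2^e(2n+1):n\in Y_e\}$. Let $\zeta\from X\to X$ flip all coordinates $(\lambda_1,\lambda_2,T^t)$ with $t\in z$. It commutes with $\Lambda_1\times\Lambda_2$. Let $\Gamma_*$ be the group of transformations generated by $I$ and $\zeta$, and let $E_*$ be its orbit relation. Each element of $\Gamma_*$ has the form $x\mapsto\delta x+c$, where $\delta\in I$, $c\in2^I$, and addition is modulo $2$. The action preserves $\mu$, and $T$ is ergodic. Put $S_0=S_2\cup\{T^{\pm1},D^{\pm1},\zeta\}$, and note that words in $S_0$ commute with $\Lambda_1$.

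For $l=1,2$, let $P_lu(x)$ be the average of $u(sx)$ over $s\in S_l$. The nontrivial characters of $X$ are indexed by the nonempty finite subsets of $I$, and $\Lambda_l$ permutes these freely because it is torsion free. By Kesten's theorem, $P_l$ has norm at most $1/100$ on the functions of mean zero in $L^2(\mu)$. If $u$ vanishes outside a set of measure at most $10^{-4}$, then $(\int u)^2\leq10^{-4}\|u\|_2^2$, and hence
\begin{equation}\label{gap}
\|P_lu\|_2^2\leq\|u\|_2^2/5000.
\end{equation}
In particular,
\begin{equation}\label{expansion}
\mu(A)\leq10^{-4}\quad\Longrightarrow\quad\mu\{P_l1_A\geq1/10\}\leq\mu(A)/50.
\end{equation}

For the rest of this section, suppose toward a contradiction that $f_0$ is a Borel reduction of $E_*\restrict X_0$ to $\equiv_\RR$, where $\mu(X_0)>0$. We discard $\Gamma_*$-invariant Borel nullsets from $X$ as needed. Since $f_0$ is countable-to-one, by the Lusin--Novikov theorem we may shrink $X_0$ so that $f_0$ is injective. Enumerate $\Gamma_*$ as $\gamma_0,\gamma_1,\ldots$. By ergodicity, for almost every $x$ there is a least $j$ with $\gamma_jx\in X_0$. Let $f(x)$ consist of $0^{j+1}$, the strings $1\concat\sigma$ for $\sigma\in f_0(\gamma_jx)$, and also $\nil$ if $x(1)=1$. Then $f$ is an injective Borel reduction of $E_*$ to $\equiv_\RR$, and
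\begin{equation}\label{tag}
f(x)(\nil)=x(1).
\end{equation}
Fix $\eps=10^{-5}$.

\subsection{Correcting errors}

\begin{lemma}\label{core}
There are reductions $\Phi_s\in\RR$ for $s\in S_0\cup S_1$, and a Borel partition $X=K\sqcup B$ with $\mu(B)\leq2\eps$, such that for every $x\in K$,
\[
\Phi_s(f(x))=f(sx)\ \text{ for all }s,\qquad P_l1_B(x)\leq1/10\ \text{ for }l=1,2.
\]
\end{lemma}

\begin{proof}
Fix $s$. Partition $X$ into countably many Borel sets, on each of which a single member of $\RR$ takes $f(x)$ to $f(sx)$. Their images under $f$ are disjoint Borel sets. Choose compact subsets of finitely many of these images, with total $f_*\mu$-measure close to $1$, and separate them by a clopen partition of $\Omega$. Let $\Phi_s$ find the cell containing its oracle and run the corresponding reduction. In this way we arrange that the set $B_0$ where some equation $\Phi_s(f(x))=f(sx)$ fails has measure at most $\eps$.

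Let $B_{n+1}=B_0\cup\{P_11_{B_n}>1/10\}\cup\{P_21_{B_n}>1/10\}$. These sets increase, and by induction and \eqref{expansion} they have measure at most $2\eps$. Let $B$ be their union.
\end{proof}

We can now follow long words, provided they end in $K$.

\begin{lemma}\label{transport}
There are a Borel set $K_1\subset K$ with $\mu(K_1)\geq1-3\eps$ and reductions $\Psi_{w,t}$, for $t\geq1$ and words $w$ in $S_0$ of length at most $t$, such that
\[
\Psi_{w,t}(f(x))=f(wx)\quad\text{whenever $x\in K_1$ and $wx\in K$.}
\]
\end{lemma}

\begin{proof}
For a reduction $\Psi$, let
\[
\Err(\Psi,w)=\{x\in K\cap w^{-1}K:\Psi(f(x))\neq f(wx)\}.
\]
Let $\Maj\Psi$ be the bitwise majority of the reductions $\Phi_{s^{-1}}\circ\Psi\circ\Phi_s$ for $s\in S_1$, with ties decided as $0$. Suppose $x,wx\in K$. For at least $8/10$ of the $s\in S_1$, both $sx$ and $wsx=swx$ are in $K$. For such an $s$, the corresponding reduction takes $f(x)$ to $f(wx)$ unless $sx\in\Err(\Psi,w)$. So \eqref{expansion} gives
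\[
\mu(\Err(\Maj\Psi,w))\leq\mu(\Err(\Psi,w))/50\quad\text{if }\mu(\Err(\Psi,w))\leq10^{-4}.
\]

Let $\Psi_w$ be the identity when $w$ is empty, and let $\Psi_{sw}=\Maj(\Phi_s\circ\Psi_w)$ for $s\in S_0$. Since
\[
\Err(\Phi_s\circ\Psi_w,sw)\subset\Err(\Psi_w,w)\cup w^{-1}B,
\]
induction shows that $\mu(\Err(\Psi_w,w))\leq\eps$. Put $\Psi_{w,t}=\Maj^{7t}\Psi_w$. As $|S_0|<50^3$, the union of all the sets $\Err(\Psi_{w,t},w)$ has measure at most $\eps\sum_{t\geq1}50^{3(t+1)-7t}<\eps$. Remove it from $K$ to get $K_1$.
\end{proof}

When $wx\notin K$, the language $\Psi_{w,t}(f(x))$ may depend on $x$, $w$ and $t$, and not just on the point $wx$. To define measure preserving moves we need values that depend only on the point. We get them by replacing majority vote with a Lipschitz version of it, at the price of allowing values in $[0,1]$.

\begin{prop}\label{approx}
There are a Borel map $\phi\from X\to[0,1]^{\strings}$ equal to $f$ on $K$, a Borel set $K'\subset K$ with $\mu(K')\geq1-5\eps$, functions $g\in\QQ$ and $p\in\HH$, and total oracle algorithms $V_{j,t}$ and $Z_t$, uniform in $t\geq1$ and $|j|\leq2^t$, with the following properties.
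\begin{enumerate}
\item $V_{j,t}(a)(\sigma)$ is a rational number with $O(t)$ bits. For $x\in K'$ and all strings $\sigma$,
\[|V_{j,t}(f(x))(\sigma)-\phi(T^jx)(\sigma)|\leq2^{-t}.\]
\item $Z_t(a)$ is a bit, and $Z_t(f(x))=z(t)$ for $x\in K'$.
\item Suppose $g^t(|\sigma|)\leq M$. For every oracle $a$, the computations of $V_{j,t}(a)(\sigma)$ and $Z_t(a)$ only query strings of length at most $M$, and use space $O(t\,p(M))$. In case (b) they take time polynomial in $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi(v)=\min(1,\max(0,2v-1/2))$. This function is $2$-Lipschitz, is $0$ on $[0,1/4]$, and is $1$ on $[3/4,1]$. For words $w$ in $S_2$, not necessarily reduced, let $\Phi^-_w$ be the identity when $w$ is empty, and let $\Phi^-_{sw}=\Phi^-_w\circ\Phi_{s^{-1}}$.

A \emph{family of height $t$} is a tuple $\mathbf a=(a_w)_{w\in S_2^t}$ of languages. Given such a family and a string $\sigma$, define
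\[
v(w)=\Phi^-_w(a_w)(\sigma)\ \text{ if }|w|=t,\qquad
v(w)=\chi\Bigl(\frac1{|S_2|}\sum_{s\in S_2}v(sw)\Bigr)\ \text{ if }|w|<t.
\]
Let $N(\mathbf a)(\sigma)$ be the value of $v$ at the empty word. Call $\mathbf a$ \emph{faithful at $y$} if $a_w=f(wy)$ whenever $wy\in K$. For such a family,
\begin{equation}\label{faithful}
v(w)=\Phi^-_w(f(wy))(\sigma)\quad\text{whenever $|w|\leq t$ and $wy\in K$.}
\end{equation}
This follows by downward induction on $|w|$. If $wy\in K$, then at least $9/10$ of the $s\in S_2$ have $swy\in K$, and for these $\Phi^-_{sw}(f(swy))=\Phi^-_w(f(wy))$.

Put $e_0=1_B$ and $e_{t+1}=2\cdot1_B\cdot P_2e_t$. Consider two families that are faithful at $y$, of possibly different heights, both at least $t$. By \eqref{faithful}, the Lipschitz bound, and downward induction, their values at a word $w$ with $|w|\leq t$ differ by at most $e_{t-|w|}(wy)$. In particular their outputs differ by at most $e_t(y)$, for every $\sigma$. By \eqref{gap},
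\[
\|e_t\|_2^2\leq2\eps\cdot1000^{-t},
\]
so $e_t\to0$ almost everywhere. We may therefore define
\[
\phi(y)=\lim_{t\to\infty}N\bigl((f(wy))_{w\in S_2^t}\bigr).
\]
By \eqref{faithful}, $\phi=f$ on $K$. Moreover $|N(\mathbf a)(\sigma)-\phi(y)(\sigma)|\leq e_t(y)$ for every family $\mathbf a$ of height $t$ that is faithful at $y$.

Let $u_j$ be our word of length $O(t)$ representing $T^j$, and set
\[
V_{j,t}(a)=N\bigl((\Psi_{wu_j,\,t+|u_j|}(a))_{w\in S_2^t}\bigr).
\]
If $a=f(x)$ with $x\in K_1$, this family is faithful at $T^jx$. So (1) holds for $x\in K_1$ unless $e_t(T^jx)>2^{-t}$ for some $t\geq1$ and $|j|\leq2^t$. By Chebyshev's inequality, the exceptional set has measure at most $\sum_{t\geq1}3\cdot2^t\cdot4^t\cdot2\eps\cdot1000^{-t}<\eps$.

Let $Z_t(a)$ be the majority, over $w\in S_2^t$, of the bits
\[
\Psi_{wT^t\zeta,\,3t}(a)(\nil)+\Psi_{wT^t,\,3t}(a)(\nil)\pmod 2.
\]
Suppose $a=f(x)$ with $x\in K_1$. If $wT^t\zeta x$ and $wT^tx$ are in $K$, then by \eqref{tag} this bit is $(\zeta x)(wT^t)+x(wT^t)=z(t)$. So $Z_t(f(x))=z(t)$ provided $P_2^t1_B<1/4$ at both $T^t\zeta x$ and $T^tx$. Since $\|P_2^t1_B-\mu(B)\|_2^2\leq2\eps\cdot10^{-4t}$, this fails for some $t$ only on a set of measure at most $\sum_{t\geq1}100\eps\cdot10^{-4t}<\eps$. Removing the two exceptional sets from $K_1$ gives $K'$.

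Finally we prove (3). Our algorithms are built from the $\Phi_s$ by composition and by gates that combine boundedly many values at the same string, except for the last majority in $Z_t$, which is a loop of length $2^{O(t)}$. Evaluate them recursively, recomputing each value when it is needed. An application of $\Maj$ adds three to the length of a chain of active calls. So such chains have length at most $Ct$ for some constant $C$. Let $g_0\in\QQ$ be a common reach for the $\Phi_s$, and let $p\in\HH$ bound their space. In case (b), choose $g_0$ so that it also bounds their time and satisfies $g_0(n)\geq n^2$. Put $g=g_0^C$.

All strings that occur then have length at most $g^t(|\sigma|)\leq M$, and $2^t\leq M+1$ by \eqref{growth}. Each active call stores $O(p(M)+t)$ bits, which gives the space bound. In case (b), the $l$th call in a chain makes $O(g_0^l(|\sigma|))$ further calls. The total number of calls is thus at most
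\[
2^{O(t)}\prod_{l=1}^{Ct}g_0^l(|\sigma|)\leq2^{O(t)}M^{1+1/2+1/4+\cdots},
\]
which is polynomial in $M$.
\end{proof}

\subsection{A limit of return maps}

Since $\QQ$ has no maximal element, there is $h\in\QQ$ with $g^4\ll h$. Put $t(n)=2^{n+2}$. The set
\[
Y=\{n:g^{t(n)}(m)\leq h(m)\text{ for all }m\geq n\}
\]
is infinite and $\Pi^0_1$, say $Y=Y_e$. It need not be computable, which is why we built $z$ into the action. Choose $n_0\in Y$ with $n_0\geq10$ so that $2^e(2n+1)\leq t(n)$ for all $n\geq n_0$. Let $n_{i+1}$ be the least element of $Y$ greater than $h(n_i)$, and put
\[
t_i=t(n_i),\qquad\eta_i=2^{1-t_i},\qquad J_i=2^{3\cdot2^{n_i}}.
\]
Then
\begin{equation}\label{parameters}
3\eta_{i+1}\leq\eta_i,\qquad2^{-t_i}+\eta_{i+1}\leq\eta_i,\qquad J_0+\cdots+J_i+n_i+1\leq2^{t_i}.
\end{equation}

We need a finite test for whether a point resembles a member of $K'$. Define the \emph{defect} $d_n(u)$ of $u\in X$ to be the least $\eta\geq0$ for which some set $a$ of strings of length at most $n$ satisfies
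\begin{align*}
|a(\sigma)-\phi(u)(\sigma)|&\leq\eta&&\text{for }|\sigma|\leq n,\\
|V_{j,t}(a)(\sigma)-\phi(T^ju)(\sigma)|&\leq2^{-t}+\eta&&\text{for }t\geq1,\ |j|\leq2^t,\ g^t(|\sigma|)\leq n.
\end{align*}
By Proposition~\ref{approx}, $d_n$ is nondecreasing in $n$ and vanishes on $K'$. By \eqref{growth}, it depends only on the numbers $\phi(T^ju)(\sigma)$ with $|j|\leq n+1$ and $|\sigma|\leq n$. It is a $1$-Lipschitz function of these numbers in the supremum norm. Let $\bar\phi(u)=\{\sigma:\phi(u)(\sigma)>1/2\}$. If $d_n(u)<1/2$, the set $a$ that attains it must be $\bar\phi(u)\restrict n$.

Put $A_i=\{d_{n_i}\leq\eta_i\}$ and $A_i^+=\{d_{n_i}\leq3\eta_i\}$, so that
\begin{equation}\label{nested}
K'\subset A_{i+1}\subset A_{i+1}^+\subset A_i\subset A_i^+.
\end{equation}
Partition $A_i^+$ into cells according to the value of $\bar\phi(u)\restrict n_i$. Let $R_i$ be the first return map of $T$ on each cell, and the identity outside $A_i^+$. Then $R_i$ preserves $\mu$. Write $R_iu=T^{r_i(u)}u$, where $r_i$ is the return time on $A_i^+$ and is $0$ elsewhere. There are at most $2^{2^{n_i+1}}$ cells, so Kac's theorem gives $\mu\{r_i>J_i\}\leq2^{-2^{n_i}}$.

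Given $x$, let $x_0=x$ and $x_{i+1}=R_ix_i$. Since $R_i$ does not change $\bar\phi\restrict n_i$, there is a language $b(x)$ with
\[
b(x)\restrict n_i=\bar\phi(x_i)\restrict n_i\quad\text{for all }i.
\]
Each $x_i$ has distribution $\mu$. Hence $b_*\mu$ and $\bar\phi_*\mu$ agree on cylinders, and so they are equal. Call $x$ \emph{successful} if $x\in K'$, $b(x)\in f(K')$, and for every $i$ we have $x_i\in A_i$ and $r_i(x_i)\leq J_i$.

\begin{lemma}\label{success}
The set of successful points has measure at least $1-21\eps$.
\end{lemma}

\begin{proof}
The set $f(K')$ is Borel, and $\bar\phi=f$ on $K'$. So each of the conditions $x\in K'$ and $b(x)\in f(K')$ fails with probability at most $5\eps$. Some return time is too large with probability at most $\sum_i2^{-2^{n_i}}<\eps$. Finally, suppose $x\in K'$ and $i$ is least with $x_{i+1}\notin A_{i+1}$. Then $x_{i+1}\in A_i^+\setminus A_{i+1}$. By \eqref{nested}, the sets $A_i^+\setminus A_{i+1}$ miss $K'$, and no point belongs to more than two of them. Their measures therefore sum to at most $10\eps$.
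\end{proof}

For successful $x$, let $y=y(x)$ be the point of $K'$ with $f(y)=b(x)$. The defect $d_{n_{i+1}}(x_{i+1})\leq\eta_{i+1}$ is attained by $f(y)\restrict n_{i+1}$. If $h(|\sigma|)\leq n_{i+1}$, then since $n_i\in Y$,
\[
g^{t_i}(|\sigma|)\leq h(\max(|\sigma|,n_i))\leq n_{i+1}.
\]
Hence, for all $\sigma$ with $h(|\sigma|)\leq n_{i+1}$ and all $|j|\leq2^{t_i}$, we have
\begin{align}
|f(y)(\sigma)-\phi(x_{i+1})(\sigma)|&\leq\eta_i,\label{near}\\
|V_{j,t_i}(f(y))(\sigma)-\phi(T^jx_{i+1})(\sigma)|&\leq\eta_i.\label{back}
\end{align}
This applies in particular when $|\sigma|\leq n_i$.

\begin{lemma}\label{equivalent}
If $x$ is successful, then $f(x)\equiv_\RR f(y(x))$.
\end{lemma}

\begin{proof}
Write $y=y(x)$ and $j_i=r_0(x_0)+\cdots+r_i(x_i)$, so that $x_{i+1}=T^{j_i}x$. We first show how to find $j_i$ from either oracle, given $n_0,\ldots,n_i$.

Using $f(x)$, the algorithms $V_{j,t_i}$ approximate $\phi(T^jx)(\tau)$ to within $\eta_i$ for $|j|\leq2^{t_i}$ and $|\tau|\leq n_i$. For $l\leq i$, say that a point $T^jx$ is \emph{$l$-accepted} if the value of $d_{n_l}$ calculated from these approximations is at most $2\eta_l$. By \eqref{parameters} this test can be made whenever $|j|\leq J_0+\cdots+J_i$. Points of $A_l$ are $l$-accepted, and $l$-accepted points are in $A_l^+$. For an $l$-accepted point, rounding the approximations gives its value of $\bar\phi\restrict n_l$ exactly, because $4\eta_l<1/2$.

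Both $x_l$ and $x_{l+1}$ are in $A_l$. So $x_{l+1}$ is the first of $Tx_l,\ldots,T^{J_l}x_l$ that is $l$-accepted and lies in the same cell as $x_l$. Searching for $l=0,\ldots,i$ in turn, we find $j_i$. Using $f(y)$ instead, \eqref{back} gives equally good approximations centered at $x_{i+1}$. We then search backward for $l=i,\ldots,0$, since $x_l$ is the first of $T^{-1}x_{l+1},\ldots,T^{-J_l}x_{l+1}$ that is $l$-accepted and lies in the same cell as $x_{l+1}$.

We now describe two reductions $\Theta$ and $\Theta'$. On inputs of length at most $n_0$ they return the bits of $f(y)$ and $f(x)$, respectively, from a table. On an input $\sigma$ of length $m>n_0$, with oracle $a$, they proceed as follows. Enlarge $p\in\HH$ beforehand so that it bounds the space needed to compute $g$ and $h$, and put $M=h^2(m)$.
\begin{enumerate}
\item Call $n\in[n_0,h(m))$ \emph{plausible} if $g^{t(n)}(k)\leq h(k)$ for all $k$ with $n\leq k\leq p(M)$. Declare $n_0$ to be in $Y$. Declare a larger $n<h(m)$ to be in $Y$ if it is plausible and $Z_{2^e(2n+1)}(a)=1$, running $Z$ only for plausible $n$. From this set, calculate the terms $n_0,\ldots,n_i$ that are less than $h(m)$.
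\item Find $j_i$, by the forward search for $\Theta$ and the backward search for $\Theta'$. If a search fails, output $0$.
\item $\Theta$ outputs the rounding of $V_{j_i,t_i}(a)(\sigma)$, and $\Theta'$ outputs the rounding of $V_{-j_i,t_i}(a)(\sigma)$.
\end{enumerate}
Every element of $Y\cap[n_0,h(m))$ is plausible, and $x,y\in K'$. So step 1 is correct on the oracles $f(x)$ and $f(y)$, and $h(m)\leq n_{i+1}$. Proposition~\ref{approx}(1) and \eqref{near} now give $\Theta(f(x))=f(y)$. Since $\phi(x)=f(x)$, inequality \eqref{back} gives $\Theta'(f(y))=f(x)$.

It remains to bound the resources used on an arbitrary oracle. For every plausible $n$ we have
\[
g^{t(n)}(\max(m,n))\leq M,\qquad2^{t(n)}\leq M+1,\qquad t(n)\,p(M)\leq h(p(M)),
\]
where the last two inequalities use \eqref{growth}. Every call to $V_{j,t}$ or $Z_t$, including the calls on finite sets made in calculating defects, has $t\leq t(n)$ and an argument of length at most $\max(m,n)$, for some plausible $n$. By Proposition~\ref{approx}(3), these calls query strings of length at most $M$ and use space $O(h(p(M)))$. In particular $\Theta$ and $\Theta'$ have reach $h^2\in\QQ$.

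Let $M'=p(h(p(M)))$. Plausibility is tested by iterating $g$ and stopping if the value exceeds $h(k)$. This takes space $O(M')$, and in case (b) it takes time polynomial in $M'$. The list $n_0,\ldots,n_i$ occupies $O(M)$ bits. If we recompute approximations whenever they are needed, steps 2 and 3 consist of a bounded number of nested loops over objects with $O(t_i)$ bits, together with arithmetic on numbers of that size. This includes the minimum in the definition of $d_{n_l}$, since there are fewer than $t_i$ strings of length at most $n_l$. Thus the total space is $O(M')$, and in case (b) the total time is polynomial in $M'$. So $\Theta,\Theta'\in\RR$.
\end{proof}

\begin{lemma}\label{inequivalent}
For almost every successful $x$, the point $y(x)$ is not in $\Gamma_*x$.
\end{lemma}

\begin{proof}
Fix $\gamma\in\Gamma_*$, and write $\gamma x=\delta x+c$. For integers $j$ and $L\geq1$ with $T^j\neq\delta$, consider the bits
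\begin{equation}\label{bits}
(T^l\gamma x)(1)+(T^{l+j}x)(1)=x(T^l\delta)+x(T^{l+j})+c(T^l),\qquad0\leq l<L.
\end{equation}
The pairs $\{T^l\delta,T^{l+j}\}$ are distinct edges of a forest: they form a matching if $\delta$ is not a power of $T$, and disjoint paths otherwise. So these bits are independent and fair. By Hoeffding's inequality, at least $3L/4$ of them vanish with probability at most $\exp(-L/8)$. By the Borel--Cantelli lemma, for almost every $x$ and all large $L$, this happens for no $j\in[0,L]$ with $T^j\neq\delta$.

Now suppose $x$ is successful and $y(x)=\gamma x$. Take $L=2^{t_i}$, and take $j=j_i$ as in the previous proof. Then $j_i\leq L$, and $T^{j_i}\neq\delta$ for large $i$ because the $j_i$ strictly increase. Proposition~\ref{approx}(1), applied to $y(x)$, and \eqref{back} give
\[
|\phi(T^l\gamma x)(\nil)-\phi(T^{l+j_i}x)(\nil)|\leq2\eta_i<1\qquad(0\leq l<L).
\]
By \eqref{tag}, the bit \eqref{bits} therefore vanishes whenever $T^l\gamma x$ and $T^{l+j_i}x$ are both in $K$. Apply the pointwise ergodic theorem to the first $L$ iterates of $\gamma x$ and the first $2L$ iterates of $x$. For almost every $x$ and all large $i$, there are at most $9\eps L<L/4$ other values of $l$. Hence the set of successful $x$ with $y(x)=\gamma x$ is null.
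\end{proof}

Lemmas~\ref{success}, \ref{equivalent} and \ref{inequivalent} produce $E_*$-inequivalent points $x$ and $y$ with $f(x)\equiv_\RR f(y)$. This contradiction proves Theorem~\ref{negative}.

\section{Intermediate equivalence relations and the main theorems}

To find a nonuniversal relation inside a given interval, we need a density property of $\ll$. Fix a class of bounds $\HH$. Call an $\HH$-constructible growth function $q$ \emph{small} if $q\ll h$ for some $h\in\HH$.

\begin{lemma}\label{density}
If $q$ is small, then $q^2$ is small, and there is a small $\tilde q\geq q$ with $q\ll\tilde q$.
\end{lemma}

\begin{proof}
Suppose $h_0\in\HH$ and $q^{2^N}(m)\leq h_0(m)$ for all $m\geq N$. Let $n=\lfloor N/3\rfloor$. For $m\geq n$ we have $h_0^2(m)\geq N$, and so $q^{8^n}(m)\leq h_0^3(m)$. Thus there are $h\in\HH$ with $h\geq q$ and infinitely many $n\geq2$ such that
\[
q^{8^n}(m)\leq h(m)\quad\text{for all }m\geq n.
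\]
Call these $n$ \emph{witnesses}. In particular $q^2\ll h$.

Let $a_r=h^r(0)$, and call $[a_r,a_{r+1})$ the $r$th \emph{block}. Let $L_r\geq1$ be largest with $q^{L_r}(a_r)\leq a_{r+1}$, and put $l_r=\lfloor\sqrt{L_r}\rfloor$. If $n$ is a witness and $a_r\geq n$, then $l_r\geq2^{n+1}$. Choose a parity such that infinitely many witnesses lie in blocks of that parity. Mark all the points $a_r$. In blocks of the other parity, also mark the points $q^{jl_r}(a_r)$ for $0<j<l_r$. If $u$ is a marked point in the $r$th block, then the next marked point is at least $q^{l_r}(u)$.

Let $\tilde q(m)$ be the second marked point greater than $m$. This is an $\HH$-constructible growth function with $q\leq\tilde q\leq h^2$. Let $n$ be a witness in a block of the chosen parity, and let $m\geq n$. The first marked point greater than $m$ lies in a block that begins after $n$, so $q^{2^n}(m)\leq\tilde q(m)$. On the other hand, the two blocks following that of $m$ lie in $(m,h^3(m)]$, and one of them contains at least $2^{n+1}$ marked points. So $\tilde q^{\,2^n}(m)\leq h^3(m)$. Hence $q\ll\tilde q\ll h^3$.
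\end{proof}

\begin{proof}[Proof of Theorem~\ref{interval}]
Theorem~\ref{positive} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate. Suppose (1) fails. Then $g$ is below a member of $\HH$, and is small. Let $q_0=g$, and use Lemma~\ref{density} to choose a small $q_{i+1}\geq q_i^2$ with $q_i^2\ll q_{i+1}$ for each $i$. Let $\QQ$ be the closure of $\{q_i:i\in\N\}$ under composition. Each member of $\QQ$ is below some $q_i$, so $\QQ$ has no maximal element. For $\RR$ as in case (a) of Theorem~\ref{negative}, we have
\[
{\equiv_T^{\SPACE(\gen g)}}\subset{\equiv_\RR}\subset{\equiv_T^{\SPACE(\HH)}},
\]
and $\equiv_\RR$ is not universal. So (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
If $g$ is maximal in $\HH$, then the relations in question lie in the interval of Theorem~\ref{interval}(2). If there is no maximal element, apply Theorem~\ref{negative} with $\QQ=\HH$.
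\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
If $g\ll h$, then $h(n)\geq g^{2^n}(n)$ infinitely often. For $n\geq2$, the right side is at least $2^{2^n}$ when $g(n)=2n+1$, and at least $2^{2^{2^n}}$ when $g(n)=(n+1)^2$. This gives (1) and (2). For $g(n)=(n+1)^2$, the function $m\mapsto g^{2^m}(m)$ is below an elementary bound $h$, and then $g\ll h$. This gives the nonuniversal relation in (3). The two ends are universal because $(n+1)^2$ is maximal among polynomial bounds and $3^n$ is maximal among elementary bounds.
\end{proof}

We close with a case that these theorems do not settle. When $\HH$ has no maximal element, we have not determined when $\equiv_m^{\TIME(\HH)}$ or $\cong^{\TIME(\HH)}$ is universal, since the reductions in Lemma~\ref{equivalent} make many queries. For the class of all bounds, these relations are many-one equivalence and recursive isomorphism. Recursive isomorphism is measure universal \cite{MarksUU}, so the analogue of Theorem~\ref{negative} for isomorphisms is false.

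\end{document}
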